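\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diver}{{\rm div}\,}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill $//$\medskip}

\title{Best constants in improved $L^p$ Hardy inequalities without regularity of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbatis, Filippas and Tertikas added a logarithmic remainder to the $L^p$ Hardy inequality and proved that it is optimal for piecewise smooth boundaries. We show that no open set of finite inradius, however irregular, admits a better constant or exponent. This holds for every $p>1$ under their geometric condition, and with no geometric condition in a range that contains $p>2-\frac1{2(N-1)}$. More generally, one linear differential equation decides which further remainders are possible. For $p$ near $1$ we give a counterexample whose boundary has locally finite length. We also find the best logarithmic scale in their inequality when the codimension is one or larger than $p$.

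\noindent{\bf AMS Subject Classification:} 26D10, 35J92 (46E35, 34C10)

\noindent{\bf Keywords:} Hardy inequalities, best constants, distance function, irregular domains, nonoscillation
\end{abstract}

\section{Introduction}

Let $N\geq2$, $p>1$ and $d(x)=\dist(x,\partial\Omega)$. On a convex domain $\Omega\subsetneq\R^N$ one has Hardy's inequality
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|^pdx\geq\theta^p\int_\Omega\frac{|u|^p}{d^p}dx,\qquad u\in C_c^\infty(\Omega),\qquad \theta=\frac{p-1}{p},
\end{equation}
and $\theta^p$ cannot be increased \cite{MS,MMP}. Brezis and Marcus \cite{BM} found that for $p=2$ there is still room for a logarithmic term.

Barbatis, Filippas and Tertikas \cite{BFT1} extended this to all $p$ and to the distance $d$ from a piecewise smooth surface $K$ of codimension $k$. Their hypotheses are that $R:=\sup_\Omega d$ is finite and that, in the sense of distributions,
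\[
p\neq k,\qquad (p-k)(d\Delta d+1-k)\leq0\quad\mbox{in }\Omega\setminus K. \tag{C}
\]
For $k=1$ and $K=\partial\Omega$ this reads $-\Delta d\geq0$, which for $C^2$ domains is mean convexity \cite{LLL}. Put $H=(k-p)/p$, $X(t)=-1/\log t$ and
\[
I[u]=\int_\Omega|\nabla u|^pdx-|H|^p\int_\Omega\frac{|u|^p}{d^p}dx .
\]
Theorem A of \cite{BFT1} has two parts. The first is that
\begin{equation}\label{bft}
I[u]\geq\frac{p-1}{2p}|H|^{p-2}\int_\Omega\frac{|u|^p}{d^p}X^2(d/D)\,dx,\qquad u\in W^{1,p}_0(\Omega\setminus K),
\end{equation}
for $D$ sufficiently large; $D=R$ is allowed if $2\leq p<k$. The second is that both constants and the exponent of $X$ are optimal. Later work supplied an infinite series of sharp remainders \cite{BFT2}, critical Sobolev terms \cite{FMT,GP} and Riemannian versions \cite{CLZ}.

The optimality proofs in \cite{BFT1,BFT2} use the relation $d\Delta d+1-k=O(d)$ near a smooth piece of $K$, and even a convex domain need not have such a piece. Without regularity, the optimality of the {\em first} constant for $p=2$ was a conjecture of Davies \cite{D1}. Yessirkegenov \cite{Y} has recently proved it. He shows that on a domain whose complement has positive capacity the constant in (\ref{hardy}) cannot exceed $\theta^p$ if
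\[
p\geq p_N:=2-\frac1{2(N-1)},
\]
that this fails on the Koch snowflake for $p$ near $1$, and he asks for the exact range of $p$. These results leave open whether an irregular boundary can improve the logarithmic term. That is the main question studied here.

To describe the best value of $D$, let $p'=p/(p-1)$ and $\psi(z)=\theta\big((p-1)|z|^{p'}-pz+1\big)$. We denote by $\tau_\pm(p)$ the infimum of those $\tau_0>0$ for which
\begin{equation}\label{ric}
\mp z'(\tau)\geq\psi(z(\tau))+\frac1{2\tau^2}
\end{equation}
has a non-negative locally Lipschitz solution on $(\tau_0,\infty)$. Upper signs always refer to $p<k$ and lower signs to $p>k$.

\medskip
\noindent{\bf Theorem A (Improved Hardy Inequality)}
{\em Let $\Omega\subset\R^N$ be open and $K$ closed, both non-empty, with $R=\sup_\Omega d<\infty$.

(1) Let $k\in\{1,\dots,N\}$ and assume (C). Then (\ref{bft}) holds, even with $|\nabla d\cdot\nabla u|$ in place of $|\nabla u|$, for all
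\[
D\geq D_*:=R\exp\Big(\frac{p-1}{|k-p|}\,\tau_\pm(p)\Big).
\]
This statement is false for any smaller ratio $D/R\geq1$. If $k=1$ or $p<k$, it is then false for (\ref{bft}) itself.

(2) Let $k=1$ and $K=\partial\Omega$. There are numbers $\eps_N$ depending only on $N$, with $\eps_2=0$ and $\eps_N>0$ for $N\geq3$, such that the following is true whenever
\begin{equation}\label{range}
p>p_N-\eps_N\qquad\mbox{or}\qquad\mbox{$p>1$ and (C) holds.}
\end{equation}
The constant $\theta^p$ in (\ref{hardy}) cannot be replaced by a larger one. If, for some $B>0$, $\beta>0$ and $D>R$,
\begin{equation}\label{beta}
I[u]\geq B\int_\Omega\frac{|u|^p}{d^p}X^\beta(d/D)\,dx,\qquad u\in C_c^\infty(\Omega),
\end{equation}
then $\beta\geq2$, and if $\beta=2$ then $B\leq\frac{p-1}{2p}|H|^{p-2}=\frac12\theta^{p-1}$.}
\medskip

We make three comments.

1. Part (2) makes no assumption on the regularity of $\partial\Omega$. For $p\geq2$ it applies to every open set of finite inradius.

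2. For $p\geq p_N$ the assertion about the first constant is contained in \cite{Y}. Part (2) shows in addition that $p_N$ is not the threshold for that assertion when $N\geq3$.

3. We shall see that $\tau_+(p)=0$ exactly when $p\geq2$, and that $\tau_-$ is non-decreasing, with $\tau_-(2)=1$ and $\frac12\leq\tau_-\leq3$. Thus for $k=1$ one may take $D=eR$ if $p\leq2$, and $D=e^3R$ for every $p$.

\medskip
Part (2) follows from a description of all further non-negative remainders that depend only on $d$. Let $k=1$, $K=\partial\Omega$, let $Q\geq0$ be a locally bounded Borel function on $\R$, and consider
\begin{equation}\label{Qineq}
I[u]\geq\frac{\theta^{p-1}}2\int_\Omega\frac{|u|^p}{d^p}X^2\big(1+4Q(-\log X)\big)dx,\qquad X=X(d/D).
\end{equation}
We call $Q$ {\em nonoscillatory} if $\varphi''+Q\varphi=0$ has a solution that is positive near $+\infty$.

\medskip
\noindent{\bf Theorem B (Characterization of the Remainders)}
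{\em Let $\Omega$ be a non-empty open set with $R<\infty$.

(1) Assume (\ref{range}) and (\ref{hardy}). If, for some $D>R$ and $d_0>0$, (\ref{Qineq}) holds for all $u\in C_c^\infty(\Omega)$ supported in $\{d<d_0\}$, then $Q$ is nonoscillatory.

(2) If $Q$ is nonoscillatory and (C) holds, then (\ref{Qineq}) is valid for all $u\in C_c^\infty(\Omega)$ and all $D\geq C(p,Q)R$.}
\medskip

On an interval, the link between (\ref{Qineq}) and the linear equation goes back to Elbert and Schneider \cite{ES}. The new point is that no open set does better than the interval. For example, let $X_1(t)=(1-\log t)^{-1}$ and $X_{i+1}=X_1\circ X_i$. The weight
\[
X_1^2+X_1^2X_2^2+\dots+X_1^2\cdots X_{j-1}^2+\lambda X_1^2\cdots X_j^2
\]
corresponds to an oscillatory $Q$ when $\lambda>1$. This is clear for $j=1$, and the substitution $\varphi(t)=\sqrt{1+t}\,\tilde\varphi(\log(1+t))$ lowers $j$ by one. So under (\ref{range}) none of the constants in the series of \cite{BFT2} can be increased.

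One would like to drop (\ref{range}), at least on domains where the first constant is optimal. This is impossible.

\medskip
\noindent{\bf Theorem C (Failure for $p$ near 1)}
{\em There is $p_*>1$ with the following property. For every $\beta\in(0,2)$ there is a domain $\Omega\subset\R\times(0,3)$ on which, for $1<p<p_*$, the best constant in (\ref{hardy}) is exactly $\theta^p$ and (\ref{beta}) holds with $D=2$ and some $B>0$. If $\beta>1$, then $\partial\Omega$ has locally finite length.}
\medskip

Products with $\R^{N-2}$ give examples in every dimension. We do not determine the exact range of $p$ in which Theorem A(2) holds without (C); in particular the case $N=2$, $p=3/2$ is not covered. We also do not know whether $D_*$ is optimal for the full gradient when $2\leq k<p$.

The test functions for Theorem B(1) are built from a Dirichlet potential $G$ of $\Omega$. Decay estimates with a regularized distance go back to Davies \cite{D2}, and \cite{Y} combines such estimates for a potential with a differential inequality for a power of $|\nabla G|$. We use both ideas. The subharmonicity of such powers is due to Stein and Weiss \cite{SW}, and its nonlinear form underlies the monotonicity formulas of \cite{AFM}. To reach the logarithmic terms we show that a weighted area of the level set $\{d=t\}$ is almost monotone in one direction by (\ref{hardy}), and in the other direction by subharmonicity. It therefore converges as $t\to0$, at a definite rate, and this takes the place of smoothness.

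Section 2 fixes conventions. Section 3 uses vector fields to prove Theorems A(1) and B(2). The potential is studied in Section 4 and applied in Section 5 to Theorems B(1) and A(2). Section 6 contains the counterexample, and the Appendix proves a pointwise inequality.

\section{The distance function}

The function $d$ is Lipschitz, and $\nu:=\nabla d$ has length one a.e. outside $K$. Since $|x|^2-d^2$ is convex, we always have
\begin{equation}\label{lap}
\Delta d\leq(N-1)/d\qquad\mbox{in }\Omega\setminus K
\end{equation}
as measures. We shall use the following inequality from \cite[Section 4]{BFT1}. If $T$ is a locally bounded vector field, $W$ is locally integrable and $\diver T-(p-1)|T|^{p'}\geq W$ in the sense of distributions, then
\begin{equation}\label{vf}
\int|\nabla u|^pdx\geq\int W|u|^pdx,\qquad u\in C_c^\infty(\Omega\setminus K).
\end{equation}
Indeed, one tests with $|u|^p$ and applies Young's inequality to $p|u|^{p-1}|T\cdot\nabla u|$. When $T$ is parallel to $\nu$, the same proof gives (\ref{vf}) with $|\nu\cdot\nabla u|$ on the left.

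The letters $c,C$ stand for positive constants. In Sections 4 and 5 they may depend on $\Omega$ and on the exponents, but not on test functions or cut-off parameters. By $\zeta$ we denote a cut-off $\zeta_0(x/L)$, where $\zeta_0\in C_c^\infty(\R^N)$, $0\leq\zeta_0\leq1$ and $\zeta_0=1$ near $0$. The notation $\zeta\to1$ means $L\to\infty$.

\section{Vector fields and the best scale}

The function $\psi$ is non-negative, $\psi(1)=\psi'(1)=0$, and $\psi''(z)=z^{p'-2}$ for $z>0$.

\begin{proposition}
We have $\tau_+(p)=0$ for $p\geq2$ and $0<\tau_+(p)<\infty$ for $p<2$. The function $\tau_-$ is non-decreasing, $\tau_-(2)=1$ and $\frac12\leq\tau_-\leq3$.
\end{proposition}
{\em Proof.} Consider the upper sign. If $p\geq2$, then $\psi(z)\leq(z-1)^2/2$ for $z\geq1$, so $z=1+1/\tau$ solves (\ref{ric}) on $(0,\infty)$. Let $p<2$. By Taylor's formula, $z=1+1/\tau+M/\tau^2$ is a solution near infinity if $M$ is large. Any non-negative solution on $(\tau_0,\infty)$ satisfies $z\geq1/(2\tau)$. If $\tau_0$ is small, then $-z'\geq cz^{p'}$ on $(\tau_0,2\tau_0)$, and integration gives $1/(4\tau_0)\leq z(2\tau_0)\leq C\tau_0^{1-p}$. This bounds $\tau_0$ from below.

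Consider the lower sign. A solution that exceeds $1$ blows up in finite time. Hence $0\leq z\leq1$, and $z'\geq1/(2\tau^2)$ gives $\tau_0\geq1/2$. On $[0,1]$ the function $\psi$ increases with $p$, so $\tau_-$ is non-decreasing. Moreover
\[
\psi(1-x)\leq\sum_{n\geq2}\frac{x^n}{n(n-1)}\leq\frac{x^2}2+\frac{3x^3}{10},\qquad0\leq x\leq\frac49,
\]
from which $z=1-1/\tau-1/\tau^2$ is a solution for $\tau>3$. If $p=2$, then $z=1-1/\tau$ is a solution. For any solution, $y=\tau(1-z)-1$ satisfies $y'\leq-y^2/(2\tau)$ and would blow up if it became negative. So $z\leq1-1/\tau$, and $\tau_-(2)=1$. \fin

Assume (C), let $z\geq0$ be locally Lipschitz, and put
\[
T=\pm|H|^{p-1}d^{1-p}z(\tau)\,\nu,\qquad\tau=\frac{|H|}\theta\log\frac Dd .
\]
Since $\pm(d\Delta d+1-k)\geq0$, differentiation gives
\begin{equation}\label{rad}
\diver T-(p-1)|T|^{p'}\geq\frac{|H|^p}{d^p}\Big(1+\frac{\mp z'(\tau)-\psi(z(\tau))}\theta\Big).
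\end{equation}

\noindent{\em Proof of Theorem A(1).} If $D>D_*$, then $\inf_\Omega\tau>\tau_\pm$ and we can use a solution of (\ref{ric}) in (\ref{rad}). The right hand side is then at least $W(d)$, where
\[
W(t)=t^{-p}\Big(|H|^p+\frac\theta2|H|^{p-2}X^2(t/D)\Big).
\]
The inequality follows from (\ref{vf}) and density, and for $D=D_*$ by monotone convergence.

For the converse we may assume $R<D<D_*$, since $W$ decreases with $D$. If $p<k$, take $K=\R^{N-k}$ and $\Omega=\{d<R\}$. If $k=1$, take a slab of width $2R$. Applying (\ref{bft}) to $v(d)$ times a widening cut-off in the directions of $K$ would give
\begin{equation}\label{oned}
\int_0^R\big(|v'|^p-W|v|^p\big)t^{k-1}dt\geq0
\end{equation}
for Lipschitz $v$ vanishing near $0$, with the restriction $v(R)=0$ only when $p<k$.

If $2\leq k<p$, choose $R'<R$ with $D/R'<D_*/R$. Let $K$ consist of two parallel planes of codimension $k$ at distance $2R'$, and let $\Omega=\{d<R\}$. Condition (C) holds by \cite[Example 3]{BFT1}. On the side of the first plane multiply the above test function by an angular cut-off concentrated near the direction of the second plane, and extend by reflection. The angular factor is not differentiated in $\nu\cdot\nabla u$. As it concentrates we obtain (\ref{oned}), with a free end and with $R'$ in place of $R$.

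It remains to show that (\ref{oned}) forces $D\geq D_*$. Let $v$ solve its Euler--Lagrange equation on $(0,R]$, with $(v,v')(R)=(0,-1)$ if $p<k$ and $(v,v')(R)=(1,0)$ if $p>k$. Suppose that $v$ has a zero in $(0,R)$, and let $t_0$ be the largest one. Then $v\one_{(t_0,R]}$ gives equality in (\ref{oned}). It therefore solves the equation, so $v'(t_0)=0$. But $t^{k-1}|v'|^{p-2}v'$ decreases on $(t_0,R)$, which contradicts $v>0$ there.

Hence $v>0$ on $(0,R)$, and the function $z$ defined by
\[
-|v'|^{p-2}v'/v^{p-1}=\pm|H|^{p-1}t^{1-p}z\Big(\frac{|H|}{\theta}\log\frac Dt\Big)
\]
satisfies (\ref{ric}) with equality for $\tau>\frac{|H|}\theta\log\frac DR$. If $p>k$ it increases from $0$. If $p<k$ it is non-negative, since otherwise it would reach $-\infty$ in finite time. Thus $D\geq D_*$. \fin

\noindent{\em Proof of Theorem B(2).} Here $|H|=\theta$ and $\tau=s:=\log(D/d)$. Put
\begin{equation}\label{q}
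q(s)=\frac{1+4Q(\log s)}{2s^2}.
\end{equation}
By (\ref{rad}) we need $z\geq0$ with $z'\geq\psi(z)+q$ for large $s$. An eventually positive solution $\varphi$ is concave, so $0\leq\varphi'/\varphi\leq1$ near infinity. The function $x(s)=s^{-1}(1+2(\varphi'/\varphi)(\log s))$ then satisfies $1/s\leq x\leq3/s$ and $-x'=x^2/2+q$. For $z=1-x-Mx^2$ and large $s$ we get
\[
z'\geq q+\frac{x^2}2+Mx^3+\frac{Mx^3}9,\qquad\psi(z)\leq\frac{x^2}2+Mx^3+\frac{M^2x^4}2+C(p)x^3 .
\]
It suffices to fix $M>9C(p)$. \fin

\section{A potential adapted to the domain}

From now on $k=1$ and $K=\partial\Omega$. Given exponents $r$ and $m$, put
\[
\gamma=m+r-1,\qquad\alpha=\gamma/(p-1).
\]
We call $(r,m)$ {\em admissible for $p$} if $r\geq p$, $0<m\leq1$, $m>(N-r)/(N-1)$, and there is $c>0$ such that
\begin{equation}\label{point}
|\nu+\alpha Z|^p\leq1+p\alpha|A|^{r-2}A\cdot Z-c|Z|^2(1+|A|)^{r-2},\qquad Z=A-\nu,
\end{equation}
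for all $A\in\R^N$ and all unit vectors $\nu$. These conditions imply $1<\gamma\leq r$. By Lemma \ref{adm} in the Appendix, an admissible pair exists for every $p>p_N-\eps_N$.

In this section $\Omega$ is connected, $R<1$, inequality (\ref{hardy}) holds, and $(r,m)$ is admissible for $p$. Applying (\ref{hardy}) to $|u|^{r/p}$ gives the Poincar\'e inequality in $W^{1,r}_0(\Omega)$. So we may fix $0\leq\eta\in C_c^\infty(\Omega)$, $\eta\not\equiv0$, and solve
\[
-\Delta_rG=\eta,\qquad G\in W^{1,r}_0(\Omega).
\]
Write $h=|\nabla G|$. By the maximum principle and interior regularity \cite{HKM,DB}, $G$ is positive, bounded and $C^1$ in $\Omega$, and it is smooth where $h>0$. Harnack's inequality and the interior gradient estimate give $|\nabla v(x)|\leq Cv(x)/\rho$ for a positive $r$-harmonic $v$ in $B(x,\rho)$. Using this away from $\supp\eta$, and compactness near $\supp\eta$, we obtain
\begin{equation}\label{grad}
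h\leq CG/d\qquad\mbox{in }\Omega .
\end{equation}

We also need decay at infinity. Let $w=\exp(\sigma\min\{|x|,L\})$. Testing with $Gw^r$, and the Poincar\'e inequality, give
\[
\|wh\|_r^r\leq r\sigma\|wG\|_r\|wh\|_r^{r-1}+C,\qquad\|wG\|_r\leq C\|wh\|_r+C\sigma\|wG\|_r .
\]
For small $\sigma$ it follows that $e^{\sigma|x|}(G+h)\in L^r$. By H\"older's inequality,
\begin{equation}\label{int}
(G+h)^\lambda\in L^1(\Omega),\qquad0<\lambda\leq r .
\end{equation}

Now set
\[
s=-\log d,\qquad g=\frac Gd,\qquad A=\frac{\nabla G}g,\qquad Z=A-\nu,\qquad d\mu=\frac{g^\gamma}d\,dx .
\]
Then $\nabla g=gZ/d$, the field $A$ is bounded, and $\mu(\{d\geq t\})<\infty$ for $t>0$. For a bounded Borel function $\Psi$ let $\langle\Psi\rangle(s)=\int_{\{d=e^{-s}\}}\Psi g^\gamma\,d{\cal H}^{N-1}$. The coarea formula reads $\int\Psi F(s)\,d\mu=\int\langle\Psi\rangle F\,ds$. We shall work with
\[
a=\langle1\rangle,\quad E=\langle|Z|^2\rangle,\quad z=\langle Z\cdot\nu\rangle,\quad f=\langle|A|^{r-2}A\cdot\nu\rangle,\quad b=\langle|A|^{\gamma-1}A\cdot\nu\rangle .
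\]
Here $a$ is the weighted area mentioned in the Introduction, and $E$ measures how far $G$ is from a multiple of $d$.

Fix $s_0>1$ with $\supp\eta\subset\{s<s_0\}$. Test the equation with $g^mF(s)\zeta$, where $F\in C_c^\infty(s_0,\infty)$, and let $\zeta\to1$. This shows that $f$ is locally absolutely continuous on $(s_0,\infty)$, with
\begin{equation}\label{flux}
f'=-m\langle|A|^{r-2}A\cdot Z\rangle .
\end{equation}
Since $A$ is bounded, expansion at $A=\nu$ gives $f=a+(r-1)z+O(E)$, $b=a+\gamma z+O(E)$ and $f'=-mz+O(E)$. Also $z^2\leq aE$ and $E\leq Ca$. Therefore
\begin{equation}\label{rel}
b=f-f'+O(E),\qquad|a-f|+|b-f|+|f'|\leq C\sqrt{aE}\leq Ca .
\end{equation}

\begin{lemma}\label{apriori}
We have $\int_{s_0}^\infty E\,ds<\infty$, and $\int_{s_0}^Sa\,ds\leq CS$ for $S>s_0$.
\end{lemma}
{\em Proof.} Let $\eps,\delta\in(0,1)$ and $\rho=d+\eps$. In this proof we define $g,A,Z$ with $\rho$ in place of $d$, and use the finite measure $d\tilde\mu=g^\gamma\rho^{\delta-1}dx$. Test the equation with $((G+\sigma)^m-\sigma^m)\rho^{\delta-m}$ and let $\sigma\downarrow0$. By (\ref{int}) and monotone convergence, $G^{m-1}h^r$ is integrable and
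\begin{equation}\label{null}
\int|A|^{r-2}A\cdot(mZ+\delta\nu)\,d\tilde\mu=\int\eta g^m\rho^\delta dx\leq C .
\end{equation}
Since $G^{\gamma-p}h^p\leq G^\gamma+G^{m-1}h^r$, we have $G^{\gamma/p}\in W^{1,p}$. Its truncations $(G^{\gamma/p}-\sigma)_+$ belong to $W_0^{1,r}$ and vanish outside a set of finite measure, so $G^{\gamma/p}\in W^{1,p}_0$. We apply (\ref{hardy}) to $u=(g^\gamma\rho^{p-1+\delta})^{1/p}$ and use $d\leq\rho$. Together with (\ref{null}) this gives $\int\Theta\,d\tilde\mu\geq-C$, where
\[
\Theta(Z,\delta)=\Big|\nu+\alpha Z+\frac{\delta\nu}{p-1}\Big|^p-1-\frac{p\alpha}m|A|^{r-2}A\cdot(mZ+\delta\nu).
\]
By (\ref{point}), $\Theta(Z,0)\leq-c|Z|^2(1+|A|)^{r-2}$. Further,
\[
\partial_\delta\Theta(0,0)=-\frac{r-1}{m\theta}<0,\qquad|\partial_\delta\Theta|\leq C(1+|A|)^{r-1}.
\]
Using the first relation for small $Z$ and the second for the other $Z$, we find $\Theta\leq-c(\delta+\min\{|Z|^2,1\})$ for small $\delta$. Fatou's lemma as $\eps\to0$ now yields
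\[
\int_{s_0}^\infty(\delta a+E)e^{-\delta s}ds\leq C
\]
uniformly for small $\delta$. Let $\delta\to0$ for the first assertion, and take $\delta=1/S$ for the second. \fin

The next lemma is the source of the lower bounds on $a$.

\begin{lemma}\label{boch}
For every non-negative $F\in C^{1,1}$ with compact support in $(s_0,\infty)$,
\[
\int b\,(F'-F'')\,ds\leq C\int_{\{F>0\}}E\,\frac{F'^2}F\,ds .
\]
\end{lemma}
{\em Proof.} On $\{h>0\}\setminus\supp\eta$ put $n=\nabla G/h$, $\cA=h^{r-2}({\rm Id}+(r-2)n\otimes n)$ and ${\cal L}=\diver(\cA\nabla\,\cdot\,)$. Then $\cA\nabla G=(r-1)h^{r-2}\nabla G$, so ${\cal L}G=0$. Differentiating the equation gives ${\cal L}(hn_j)=0$. We multiply by $n_j$ and sum, to get
\[
{\cal L}h=h\sum_j\cA\nabla n_j\cdot\nabla n_j=h^{r-1}\big(|\nabla^Tn|^2+(r-1)|\partial_nn|^2\big),
\]
where $\nabla^T$ is the gradient orthogonal to $n$. We have $h\,\partial_nn=\nabla^Th$, $h\,\diver n=-(r-1)\partial_nh$ and $|\nabla^Tn|^2\geq(\diver n)^2/(N-1)$. Consequently
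\[
{\cal L}h^m\geq mh^{\gamma-3}\Big[(r-1)\Big(m-\frac{N-r}{N-1}\Big)(\partial_nh)^2+(\gamma-1)|\nabla^Th|^2\Big]\geq ch^{\gamma-3}|\nabla h|^2 .
\]
Let $w=(h^m-\eps)_+$, and let $\phi\geq0$ be Lipschitz with compact support in $\Omega\setminus\supp\eta$. Testing with $\phi\min\{w/\sigma,1\}$ and letting $\sigma\downarrow0$ gives
\begin{equation}\label{weak}
\int\cA\nabla w\cdot\nabla\phi\,dx+c\int_{\{w>0\}}\phi\,h^{\gamma-3}|\nabla h|^2dx\leq0 .
\end{equation}
We choose $\phi=GF(s)\zeta^2$, for which
\[
\nabla\phi=\zeta^2(F-F')\nabla G+\zeta^2F'gZ+2GF\zeta\nabla\zeta .
\]
Since $|\cA\nabla w|\leq Ch^{\gamma-2}|\nabla h|$, Young's inequality absorbs the contributions of the last two terms into the second integral of (\ref{weak}). By (\ref{grad}) and $\gamma>1$, the cost is at most
\[
C\int\Big(|Z|^2\frac{F'^2}F+Fd^2|\nabla\zeta|^2\Big)d\mu .
\]
By the equation for $G$, the first term contributes
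\[
-(r-1)\int wh^{r-2}\nabla G\cdot\nabla\big(\zeta^2(F-F')\big)dx .
\]
This tends to $(r-1)\int b(F'-F'')\,ds$ as $\eps\to0$ and $\zeta\to1$. \fin

\begin{lemma}\label{pos}
We have $\liminf_{S\to\infty}\int_{S-1}^{S+2}a\,ds>0$.
\end{lemma}
{\em Proof.} On $\{h>0\}\setminus\supp\eta$ the field $J=G^2\cA\nabla(h^m/G)$ satisfies
\[
\diver J=G\,{\cal L}h^m\geq0,\qquad|J|/d\leq C\big(Gh^{\gamma-3}|\nabla h|^2+g^\gamma/d\big).
\]
Using $G\phi^2\zeta^2$ as the test function in (\ref{weak}), we deduce that
\begin{equation}\label{J}
\int_{\{h>0\}}\phi^2\frac{|J|}d\,dx\leq C\int(\phi^2+d^2|\nabla\phi|^2)\,d\mu
\end{equation}
for bounded Lipschitz $\phi$ vanishing near $\supp\eta$ and for small $d$.

Choose $\lambda>\max_{\supp\eta}h^m/G$ and let $V=\min\{(h^m/G-\lambda)_+,1\}$. This function is locally Lipschitz in $\Omega$ and vanishes near $\supp\eta$ and near $\{h=0\}$. Test $\diver J\geq0$ with $V\zeta\min\{(S+1-s)_+,1\}$. By (\ref{J}) the term with $\nabla\zeta$ disappears as $\zeta\to1$, and
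\[
\int_{\{s<S,\,V>0\}}G^2\cA\nabla V\cdot\nabla V\,dx\leq\int_{\{S<s<S+1,\,V>0\}}\frac{|J|}d\,dx\leq C\int_{S-1}^{S+2}a\,ds .
\]
If the lemma were false, $V$ would be constant, hence zero. Then $h^m\leq\lambda G$, and so $h\leq CG$, because $m\leq1$ and $G$ is bounded. Testing the equation with $\min\{G/\sigma,1\}$ would give
\[
\int\eta\min\{G/\sigma,1\}dx=\frac1\sigma\int_{\{G<\sigma\}}h^rdx\leq C\int_{\{G<\sigma\}}G^{r-1}dx .
\]
As $\sigma\to0$ the left side tends to $\int\eta>0$, while the right side tends to $0$ by (\ref{int}). \fin

\section{Best constants on arbitrary open sets}

Assume the hypotheses of Theorem B(1). After scaling and passing to a component, $D=1$ and $\Omega$ is connected. If $p>p_N-\eps_N$, we use Section 4 with a pair admissible for $p$. Otherwise (C) holds, so (\ref{hardy}) is valid for the exponent $2$, and we use Section 4 with a pair $(2,m)$ admissible for $2$. In either case (\ref{flux}), (\ref{rel}) and Lemmas \ref{apriori}--\ref{pos} are available, since their statements do not involve $p$. We keep the notation $\alpha=\gamma/(p-1)$ and (\ref{q}).

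Let $\Lambda$ be a large absolute constant, and then fix $s_1$ large. We denote by $\cF$ the class of positive, locally $C^{1,1}$ functions on $[s_1-1,\infty)$ such that
\[
|F'|\leq\Lambda F/s,\qquad|F''|\leq\Lambda F/s^2,\qquad\sup s^2F<\infty .
\]
Integrals without limits are now taken over $(s_1,\infty)$. By Lemma \ref{apriori}, $\int aF<\infty$ for $F\in\cF$. Errors will be measured by
\[
\cR[F]=F(s_1)+\int\Big(\frac Es+\frac a{s^3}\Big)F .
\]
For instance, (\ref{rel}) and an integration by parts give
\begin{equation}\label{bf}
\int bF'=\int fF'+\int fF''+O(\cR[F]).
\end{equation}

\begin{lemma}
There are constants $c_1>0$ and $c_2\in\R$ such that for all $F\in\cF$
\begin{gather}
\int fF'\leq C\cR[F],\label{up}\\
\int(qa+cE)F\leq c_1\int fF'+c_2\int fF''+\int\frac{aF'^2}{2F}+C\cR[F].\label{down}
\end{gather}
\end{lemma}
{\em Proof.} Let $\chi(s)$ be a smooth cut-off, equal to $1$ on $[s_1,S]$ and supported in $(s_1-1,S+1)$, with derivatives bounded independently of $S$. In each computation below, the two transition intervals contribute $O(F(s_1))$ and $O(F(S)\int_S^{S+1}a)$. The latter tends to zero as $S\to\infty$, by Lemma \ref{apriori}.

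Lemma \ref{boch}, applied to $\chi^2F$, gives $\int bF'\leq\int bF''+C\cR[F]$. Hence $\int fF'\leq\int(b-f)F''+C\cR[F]$ by (\ref{bf}). This proves (\ref{up}), because $2\sqrt{aE}/s^2\leq E/s+a/s^3$.

Next we use $u=\chi\,(g^\gamma d^{p-1}F)^{1/p}$ in (\ref{Qineq}), which is justified by multiplying by $\zeta$ and mollifying. Where $\chi=1$ we have
\[
\frac{u^p}{d^p}dx=F\,d\mu,\qquad\nabla u=\frac{\theta u}d(\nu+\alpha Z-\xi\nu),\qquad\xi=\frac{F'}{(p-1)F}.
\]
For bounded $Z$ and small $\xi$,
\[
|\nu+\alpha Z-\xi\nu|^p=|\nu+\alpha Z|^p-p\xi|A|^{\gamma-1}A\cdot\nu+\frac{p(p-1)}2\xi^2+O(|\xi||Z|^2+|\xi|^3).
\]
For small $Z$ this is Taylor's formula, since on both sides the coefficient of $-p\xi$ is $1+\gamma Z\cdot\nu+O(|Z|^2)$. For the other $Z$ it only asserts an error $O(|\xi|)$. It follows that
\begin{equation}\label{test}
\int qaF\leq\theta\int\langle|\nu+\alpha Z|^p-1\rangle F-\int bF'+\int\frac{aF'^2}{2F}+C\cR[F].
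\end{equation}
If $(r,m)$ is admissible for $p$, then (\ref{point}) and (\ref{flux}) give
\begin{equation}\label{gain}
\theta\langle|\nu+\alpha Z|^p-1\rangle\leq-\frac\gamma mf'-cE .
\end{equation}
With (\ref{bf}) this yields (\ref{down}), where $c_1=\gamma/m-1>0$ and $c_2=-1$.

In the remaining case $r=2$, and Taylor's formula gives (\ref{gain}) with $+CE$ in place of $-cE$. We test $-\Delta d\geq0$ with $g^\gamma\chi F\zeta$ and obtain $\int(\gamma zF-aF')\geq-CF(s_1)$. For $r=2$ we have exactly $z=-f'/m-E$ and $a=f-z$. Therefore
\[
\gamma\int EF\leq\frac1m\int f(F'+F'')+C\cR[F].
\]
Adding a large multiple of this inequality to (\ref{test}) proves (\ref{down}). \fin

We insert (\ref{up}) in (\ref{down}). The term $C\int EF/s$ is at most $\frac c2\int EF+C'F(s_1)$, because $F$ is comparable to $F(s_1)$ on bounded intervals. Thus
\begin{equation}\label{main}
\int(qa+cE)F\leq\int\frac{aF'^2}{2F}+c_2\int fF''+C\int\frac{aF}{s^3}+CF(s_1).
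\end{equation}

\begin{lemma}\label{rate}
There is $a_\infty>0$ such that for a.e. $s>s_1$
\[
\int_{s-1}^{s+1}\big(|a-a_\infty|+|f-a_\infty|\big)\leq Cs^{-1/4},\qquad a(s)\geq a_\infty-Cs^{-1/8}.
\]
\end{lemma}
{\em Proof.} Take $F_L=s^{1/2}(1+s/L)^{-3}\in\cF$. Since $\int as^{-3/2}<\infty$, the right side of (\ref{main}) is bounded uniformly in $L$. Letting $L\to\infty$, and then returning to (\ref{down}), we obtain
\begin{equation}\label{half}
\int s^{1/2}E<\infty,\qquad-\int fF_L'\leq C .
\end{equation}
Write $\bar a(s)=\int_{s-1}^{s+1}a$ and $\bar E(s)=\int_{s-1}^{s+1}E$, so that $\bar E\leq Cs^{-1/2}$. Let $\omega$ be the square of a function in $C_c^\infty(-1,1)$, with integral one, and put
\[
b_*(s)=\int_{-1}^1b(s+\sigma)(\omega-\omega')(\sigma)\,d\sigma .
\]
Lemma \ref{boch}, applied to the translates of $\omega$, says that $b_*'+C\bar E\geq0$. On the other hand $|F_L''|\leq Cs^{-3/2}$, so by (\ref{bf}) and (\ref{half})
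\[
\int b_*'F_L=-\int bF_L'+O(1)=-\int fF_L'+O(1)\leq C .
\]
Monotone convergence, applied to $(b_*'+C\bar E)F_L$, gives $\int s^{1/2}|b_*'|<\infty$. Hence $b_*=a_\infty+O(s^{-1/2})$ for some $a_\infty\in\R$. By (\ref{rel}),
\[
\int_{s-1}^{s+1}\big(|a-b_*(s)|+|f-b_*(s)|\big)\leq C\sqrt{\bar a(s)\bar E(s)} .
\]
This shows first that $\bar a$ is bounded, and then gives the first assertion. Lemma \ref{pos} implies $a_\infty>0$.

Finally, testing (\ref{lap}) with $g^\gamma F(s)\zeta$, for $F\geq0$ of compact support, gives $a'\geq-(N-1)a-\gamma z\geq-Ca$ in the sense of distributions. So for a.e. $s$ and $0<\sigma\leq1$,
\[
a(s)\geq\frac{e^{-C\sigma}}\sigma\int_{s-\sigma}^sa\geq e^{-C\sigma}\Big(a_\infty-\frac{Cs^{-1/4}}\sigma\Big).
\]
We choose $\sigma=s^{-1/8}$. \fin

\noindent{\em Proof of Theorem B(1).} Let $t=\log s$ and $t_1=\log s_1$, and take $F=s\varphi(t)^2\in\cF$ in (\ref{main}). In the term containing $Q$ we use the lower bound for $a$ in Lemma \ref{rate}. In the other terms we replace $a$ and $f$ by $a_\infty$, at a cost $C\int Fs^{-9/4}$. We have $\int F''=O(F(s_1))$ and
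\[
\int\Big(\frac{F'^2}{2F}-\frac F{2s^2}\Big)ds=2\int_{t_1}^\infty\varphi'^2dt-\varphi(t_1)^2 .
\]
The result is
\begin{equation}\label{lin}
\int_{t_1}^\infty(1-Ce^{-t/8})_+Q\varphi^2dt\leq\int_{t_1}^\infty\big(\varphi'^2+Ce^{-t/4}\varphi^2\big)dt+C\varphi(t_1)^2 .
\end{equation}
This extends to all bounded positive $\varphi\in C^{1,1}$ with $\varphi'\in L^2$ and $|\varphi'|,|\varphi''|\leq3\varphi$. Indeed, for $\Lambda$ large it applies to $\varphi\chi_L$, where $\chi_L=e^{-t/L}/(1+e^{2(t-L^2)})$. As $L\to\infty$, we have $\chi_L\to1$ pointwise and $\chi_L'\to0$ in $L^2(t_1,\infty)$.

Suppose that $Q$ is oscillatory. For large $T$ let $y$ solve $y''+Qy=0$ with $y(T)=y'(T)=1$, and let $T'>T$ be the first zero of $y'$. On $[T,T']$ we have $0\leq y'\leq1\leq y\leq1+t-T$, and
\[
\int_T^{T'}Qy\,dt=1,\qquad\int_T^{T'}Qy^2dt=1+\int_T^{T'}y'^2dt .
\]
In particular $\int_T^{T'}e^{-t/8}Qy^2dt\leq Ce^{-T/8}$.

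Let $\varphi_0$ equal $e^{t-T}$ for $t\leq T$, $y$ on $[T,T']$, and $y(T')$ afterwards. Put $\varphi(t)=\int_t^{t+1}\varphi_0$. Since $0\leq\varphi_0'\leq\varphi_0$, the function $\varphi$ is allowed in (\ref{lin}). Moreover $\varphi_0\leq\varphi\leq e\varphi_0$ and
\[
\int_{\R}\varphi'^2dt\leq\int_{\R}\varphi_0'^2dt=\frac12+\int_T^{T'}y'^2dt .
\]
Thus (\ref{lin}) gives $1-Ce^{-T/8}\leq\frac12+Ce^{-T/4}$, which is false for large $T$. \fin

\noindent{\em Proof of Theorem A(2).} If one of the three assertions failed, then (\ref{hardy}) would hold, and (\ref{Qineq}) would hold in some layer $\{d<d_0\}$ with a constant $Q>0$. Such a $Q$ is oscillatory. \fin

\section{A counterexample for $p$ near 1}

We remove from a strip a sparse family of horizontal slits. Each new slit adds boundary that can absorb the flux of a vector field. When $p-1$ is small, this gain exceeds the loss caused by the decrease of $d$.

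\medskip
\noindent{\em Proof of Theorem C.} {\bf Step 1. The domain.} Let $\sigma=\beta/(2-\beta)$. Choose a non-decreasing sequence of odd integers $M_j$, comparable to $(1+j)^\sigma$, with $M_0$ larger than a suitable absolute constant. Put $n_j=M_j2^{M_j}$, $\ell_0=1$ and $\ell_{j+1}=\ell_j/n_j$.

A box of generation $j$ is a closed square of side $\ell_j$, with one horizontal side called its base and the opposite side its top. Generation $0$ consists of the unit grid squares in $\R\times[0,1]$ and $\R\times[2,3]$, with bases on the boundary of the strip $\R\times(0,3)$. Given a box of generation $j$, write $M=M_j$, $n=n_j$, $n'=n_{j+1}$. Use $\ell_{j+1}$ as the unit of length, and let $y$ be the distance from the base. Cut the box into columns of width $M$, and write each column as $[-M/2,M/2]\times[0,n]$. The boxes of the next generation in this column are
\begin{itemize}
\item the $M$ unit squares with bases on $y=0$;
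\item the two halves of $P=[-\frac12,\frac12]\times[2,4]$, with common base the slit $[-\frac12,\frac12]\times\{3\}$.
\end{itemize}
Let $U$ be the open column with these boxes removed. Let $K$ be the closure of the union of all bases, and let $\Omega$ be the strip with $K$ removed.

The set $\Omega$ is connected, since each $U$ is connected and is joined to the previous generation through its top. A compact subset of $\Omega$ meets only finitely many generations. The set $K=\partial\Omega$ is covered by the boxes of generation $j$, whose bases have total length $2\prod_{i<j}(1+2/M_i)$ per period. So $K$ has locally finite length if $\sigma>1$, that is, if $\beta>1$.

The bases of the descendants of a box of generation $j$ lie within $4\ell_{j+1}$ of its base. They also lie in the right isosceles triangle that has this base as hypotenuse. By the first fact, any test function in a half-plane can be scaled into a box of high generation, where $d\leq y$. Hence the best constant in (\ref{hardy}) is at most $\theta^p$.

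\medskip
{\bf Step 2. Reduction to one column.} In $U$ let $\varrho$ be the distance to the two ends of the slit. Put $\delta=\min\{y,8\varrho\}$ and $\Pi=\{|x|\leq4\sqrt y\}$; note that $\delta=y$ where $\varrho\geq\frac12$. The bases of generation $j$ have heights in $3\ell_j{\bf Z}$, and the columns of one generation lie on a common grid. Therefore $d\geq\min\{y-4/n',\dist(\cdot,P)\}$ in $U$. The triangle property gives $d\geq c\delta$ near $P$. Together these imply
\begin{equation}\label{dd}
(\delta/d)^p\leq1+C\big(1/n'+\one_\Pi/y\big)\qquad\mbox{in }U,\qquad1<p\leq2 .
\end{equation}

Put $\eps=p-1$ and $\Gamma=(-\frac12,\frac12)\times(1,2)$. We use the field
\[
T=\theta^{p-1}\delta^{-\eps}Y,\qquad Y=-\one_{U\setminus\Gamma}\,e_2+\eps V,
\]
where $V$ will be bounded by an absolute constant $V_{\max}$. The first term of $Y$ is divergence free in $U$, so
\[
\diver T-(p-1)|T|^{p'}=\theta^{p-1}\delta^{-p}\big(\eps\delta\,\diver V-\eps Y\cdot\nabla\delta-\eps\theta|Y|^{p'}\big).
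\]
Recall that $\eps p'=p$. Outside $\Gamma\cup\{\varrho<\frac12\}$, Taylor's formula shows that the last two terms in the bracket add up to $\theta+O(\eps^2|V|^2)$. On $\Gamma\cup\{\varrho<\frac12\}\subset\Pi$ their sum is at least $-10\eps$, once $\eps$ is small in terms of $V_{\max}$. By (\ref{dd}), for $0<\omega\leq1$ and such $\eps$ we have
\begin{equation}\label{goal}
\diver T-(p-1)|T|^{p'}\geq\theta^{p-1}d^{-p}(\theta+\eps\omega)\qquad\mbox{in }U,
\end{equation}
provided that
\begin{equation}\label{need}
\delta\,\diver V\geq C_0\big(\omega+1/n'+\one_\Pi/y\big)+C_1\eps|V|^2 .
\end{equation}
Here $C_0\geq1$ is absolute and $C_1$ depends only on $V_{\max}$.

\medskip
{\bf Step 3. The field $V$.} We first construct a field $V^1$ that carries flux into $\Gamma$. For $5<y<n$ put $\lambda(y)=\min\{4y,M/2\}$ and
\[
\phi=y^{-2}\one_\Pi+M^{-2}\one_{\{M/4<y<M/2\}}+y^{-3}\one_{\{|x|<\lambda\}},\qquad\Phi(y)=\int_y^n\!\!\int_{-M/2}^{M/2}\phi .
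\]
The function $\phi$ is even in $x$ and supported in $|x|\leq\lambda$. Also $\int\phi\,dx\leq C/\lambda$ and $\Phi\leq C$. The field $-\frac\Phi{2\lambda}(x\lambda'/\lambda,1)\one_{\{|x|<\lambda\}}$ is tangent to the curves $|x|=\lambda$ and has divergence $-\frac{\Phi'}{2\lambda}\one_{\{|x|<\lambda\}}$. We add to it the horizontal field
\[
e_1\int_0^x\Big(\phi+\frac{\Phi'}{2\lambda}\one_{\{|x'|<\lambda\}}\Big)dx',
\]
which vanishes for $|x|\geq\lambda$. The sum $V^1$ satisfies
\[
\diver V^1=\phi,\qquad|V^1|\leq C\lambda^{-1}\one_{\{|x|<\lambda\}}\qquad(y>5).
\]

For $y<5$ we let $V^1$ vanish outside $U_0=U\cap\{|x|<20,\ y<5\}$. This is a fixed connected union of squares of side $\frac12$. Prescribe an inflow of density $\Phi(5)/40$ on $y=5$, and zero flux on the rest of $\partial U_0$ except for the lower side of $\Gamma$. By routing flux along a spanning tree of the squares, we can give each square a net outflow of five times its area. These fluxes are realized by a bounded field of the form $(a_1+a_2x,a_3+a_4y)$ on each square, with divergence $5$. We add $(1-2\varrho)_+\nabla\varrho$, which is tangent to $\partial P$ and has divergence $1/\varrho-4$ for $\varrho<\frac12$. Then $|V^1|\leq C$ and $\delta\,\diver V^1\geq1$ in $U_0$.

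Next let $\chi(y)$ be $1$ for $y\leq M/4$, $0$ for $y\geq M/2$, and linear in between. Put
\[
V^2=-v(y)e_2,\qquad v(y)=M^{-2}\log(n/y)-\chi(y)/M .
\]
Since $\log n\leq M$, we have $|v|\leq1/M$, $v\leq0$ for $y\leq5$, and $v(n)=0$. Moreover
\[
\diver V^2=M^{-2}\big(1/y-4\cdot\one_{\{M/4<y<M/2\}}\big).
\]
We take $V=(2C_0+4)V^1+V^2$ and $\omega=1/(4C_0M^2)$. If $M_0$ is large, then $1/n'\leq\omega$. Since $|V|^2\leq C(\one_{U_0}+y^{-2}\one_{\{|x|<\lambda,\,y>5\}}+M^{-2})$, inequality (\ref{need}) holds for all $\eps$ below an absolute constant.

\medskip
{\bf Step 4. Conclusion.} Return to the original coordinates, scaling $T$ like $d^{1-p}$. In the middle band $1<y<2$ put $T=\theta^{p-1}(y-\frac32)e_2$. There $d\geq\frac12$, so (\ref{goal}) holds with $\omega=1$ for small $\eps$.

No flux crosses the vertical sides of any box. Just inside the top of a box of generation $j$, the inward flux density is $\theta^{p-1}\ell_j^{-\eps}$. Just outside it is at most this number. This is clear for $j=0$. For $j\geq1$, in the coordinates of the parent column, we have $\delta\geq1$ there, and the flux density of $Y$ is $O(\eps)$ next to $\Gamma$ and $1+\eps v\leq1$ elsewhere. Thus the interfaces contribute a non-negative measure to $\diver T$.

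By (\ref{vf}) and (\ref{goal}), $I[u]\geq c\int\omega|u|^pd^{-p}dx$, where $\omega$ is comparable to $(1+j)^{-2\sigma}$ on the sets $U$ of generation $j$. On these sets $d\leq\ell_j$, so $X(d/2)\leq C(1+j)^{-\sigma-1}$. Since $\beta(\sigma+1)=2\sigma$, inequality (\ref{beta}) follows. \fin

\section{Appendix}

It remains to prove the pointwise inequality on which Section 4 rests.

\begin{lemma}\label{adm}
There are $\eps_2=0$ and $\eps_N>0$, $N\geq3$, such that every $p>p_N-\eps_N$ has an admissible pair. For $p_N<p\leq2$ one can take $r=2$.
\end{lemma}
{\em Proof.} Put $\kappa=(N-2)/(N-1)$, so that $p_N=(3+\kappa)/2$. We shall use the identity
\begin{equation}\label{sq}
|\nu+\alpha Z|^2=1+y,\qquad y=2\alpha A\cdot Z-\alpha(2-\alpha)|Z|^2 .
\end{equation}

{\bf (a)} $p_N<p\leq2$. Take $r=2$ and $\kappa<m<2p-3$. Then $\alpha<2$, and (\ref{point}) follows from (\ref{sq}) and $(1+y)^{p/2}\leq1+py/2$.

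\medskip
{\bf (b)} $N\geq3$ and $p$ near $p_N$. For small $\rho>0$ take $r=2-\rho$, $m=\kappa+\rho(1-\kappa/2)$ and $p_N-\kappa\rho/8\leq p\leq p_N$. Then $(N-r)/(N-1)<m<1$ and $c\rho\leq2-\alpha\leq C\rho$. Here and below the constants are independent of $\rho$ and $p$. Since $r-p$ stays away from zero, (\ref{point}) holds for $|A|\geq M$, with $M$ independent of $\rho$.

Let $|A|\leq M$ and $P=A\cdot Z$. Strict concavity gives $1+py/2-(1+y)^{p/2}\geq cy^2\geq c'P^2-C\rho^2|Z|^2$. Hence, for small $\rho$,
\[
1+p\alpha|A|^{-\rho}P-|\nu+\alpha Z|^p\geq c'P^2+c\rho|Z|^2-C\big|(|A|^{-\rho}-1)P\big| .
\]
If $|A|\geq\frac12$, the last term is at most $C\rho|Z||P|$ in size. If $|A|<\frac12$, it is at most $C\rho|A|^{-1/2}|P|\leq C\rho|P|^{1/2}$, and $|Z|\geq\frac12$. In both cases it is bounded by $c'P^2+C\rho^{4/3}|Z|^2$. We fix $\rho$ small and set $\eps_N=\kappa\rho/8$.

\medskip
{\bf (c)} $p>2$. Take $r=p$ and $m=1$, and write $n=p-1$, so that $\alpha=p/n$. For fixed $|A|$, the left side of (\ref{point}) is convex in $A\cdot\nu$ and the right side is affine. So we may assume $A=x\nu$, $x\in\R$. We must show that
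\[
\Psi(x)=1+p\alpha|x|^{p-2}x(x-1)-|(px-1)/n|^p
\]
is at least $c(x-1)^2(1+|x|)^{p-2}$. We have $\Psi(0)>0$, and $\Psi(x)=|x|^p\Theta(1-1/x)$ for $x\neq0$, where
\[
\Theta(\sigma)=B(-\sigma)-B(\sigma/n),\qquad B(\sigma)=|1+\sigma|^p-1-p\sigma .
\]
Since $\Theta(0)=\Theta'(0)=0<\Theta''(0)$, by compactness it is enough to prove $\Theta(\sigma)>0$ for $\sigma\neq0$.

For $t>0$ we have $B''(t)\geq B''(-t)$, so $B(t)\geq B(-t)>B(-t/n)$. This settles $\sigma<0$. For $\sigma>0$ we show that
\[
\frac np\Theta'(\sigma)=p+n|\sigma-1|^{n-1}(\sigma-1)-(1+\sigma/n)^n
\]
is positive. This function is concave on $[0,1]$ and vanishes at $0$, so we need only consider $\sigma=1+t$ with $t\geq0$. With $\lambda=n^{1/(n-1)}$, H\"older's inequality gives
\[
\Big(\frac{p+t}n\Big)^n\leq(p+nt^n)\Big(\frac{p+1/\lambda}{n\lambda}\Big)^{n-1}.
\]
It remains to check that $n\lambda>p+1/\lambda$. Put $w=2/p\in(0,1)$. From $\log n\geq2(n-1)/(n+1)$ we get $\lambda\geq e^w$, and therefore
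\[
n\lambda-p-\frac1\lambda\geq2\Big(\frac{e^w-1}w-\cosh w\Big)>2\Big(1+\frac{2w^2}3-\cosh w\Big)>0 .
\]
\fin

\end{document}
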